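\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\li}{\langle}
\newcommand{\ri}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cconv}{\overline{\operatorname{conv}}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Weak geodesics beyond prox-regularity]{Weak geodesics beyond
prox-regularity:\\ a sharp Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed subsets of Riemannian manifolds whose proximal normals satisfy a
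one-sided estimate with a modulus $\omega$; prox-regular sets are the case
$\omega(r)=r$. When $\int_0^1\omega(r)^2r^{-2}dr<\infty$, we compute the viscosity
subdifferential of the energy functional and identify its critical points with weak
geodesics of class $W^{3/2,2}$. For every other modulus we show that the tangent and
normal cones along a curve do not determine whether it is critical.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}

On a smooth submanifold, a curve is a critical point of the energy exactly when its
acceleration is normal to the submanifold. Much work has gone into carrying this
principle over to less regular constraints. For manifolds with boundary we refer to
\cite{ABB,MS}. Canino \cite{Canino} treated the $p$-convex subsets of $\RR^n$, which
are locally the sets of positive reach of Federer \cite{Federer}. Closures of open
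sets with Lipschitz boundary were studied in \cite{DM,LM} with a different notion of
critical point, based on the weak slope.

Prox-regular subsets $S$ of a Riemannian manifold $M$ were introduced in \cite{HP}.
Ferrera, Pouryayevali and Radmanesh \cite[Theorem 4.1]{FPR} proved that, on such a set,
a field $\xi$ belongs to the viscosity subdifferential $D^-f(\gamma)$ of the energy if
and only if
\begin{equation}\label{old}
\gamma\in W^{2,2}(I,M)\quad\text{and}\quad
\xi+D_t\dot\gamma\in N^P_S(\gamma)\ \text{ a.e.},
\end{equation}
where $N_S^P$ is the proximal normal cone. Their proof rests on a Lipschitz estimate
for the metric projection onto $S$. Recent results on uniqueness of shortest curves
\cite{ILI,LW} also concern prox-regular sets.

Less is known below this class. Shortest curves in $C^{1,\alpha}$ submanifolds are of
class $C^{1,\alpha}$; see Lytchak \cite{Lytchak} and Lytchak and Yaman \cite{LY}.
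Their acceleration need not be a function, or even a measure. De Lellis and Inauen
\cite{DI} showed that a $C^{1,\alpha}$ isometric immersion of a $C^2$ Riemannian
manifold induces the Levi-Civita connection if $\alpha>1/2$, and may fail to do so if
$\alpha<1/2$. Their positive result uses the regularity of the intrinsic metric, which
is not available for a general set.

The purpose of this paper is to find how far prox-regularity can be weakened. We
consider the closed sets which locally satisfy
\[
\li v,\exp_x^{-1}y\ri\le C|v|\,d(x,y)\,\omega(d(x,y)),
\qquad x,y\in S,\quad v\in N^P_S(x),
\]
for a concave modulus $\omega$. Conditions of this kind are familiar in variational
analysis \cite{ADT,JTZ}. We show that the exact threshold is the Dini condition
\begin{equation}\label{D}
\int_0^1\frac{\omega(r)^2}{r^2}\,dr<\infty. \tag{D}
\end{equation}
Under \eqref{D}, we have $\xi\in D^-f(\gamma)$ if and only if $\gamma\in W^{3/2,2}$
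and $\xi+D_t\dot\gamma$ is nonpositive on the continuous test fields of class
$H^{1/2}$ which are tangent to $S$ (Theorem \ref{main}). This covers
$\omega(r)=r^\alpha$ for all $1/2<\alpha\le1$, and for $\alpha=1$ we recover
\eqref{old}. If \eqref{D} fails, there are two such sets in $\RR^3$ with the same
tangent and normal cones along a common curve, which minimizes the energy in one set
and has empty subdifferential in the other (Theorem \ref{sharp}). Thus no geodesic
equation expressed through these cones can characterize the critical points for a
modulus violating \eqref{D}. For curves already known to be in $W^{2,2}$, the
pointwise inclusion, with the Fr\'echet normal cone, describes $D^-f(\gamma)$ as soon
as $\omega(r)=o(\sqrt r)$, but not for $\omega(r)=\sqrt r$.

Section \ref{sec2} contains the notation and some elementary estimates. In Section
\ref{sec3} we define weak geodesics and construct a substitute for the metric
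projection, which is no longer single-valued near $S$. We then use it to turn
competitors into tangent fields. The subdifferential is computed in Section
\ref{sec4}, and the counterexamples are given in Section \ref{sec5}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and notations}\label{sec2}

Let $I=[0,1]$, let $M$ be a smooth finite-dimensional Riemannian manifold with
distance $d$, and let $S\subset M$ be closed. For $x\in S$, the proximal normal cone
$N^P_S(x)$ consists of the $v\in T_xM$ for which
$\li v,\exp_x^{-1}y\ri\le\sigma d^2(x,y)$ for some $\sigma$ and all $y\in S$ near $x$.
The Bouligand tangent cone $T^B_S(x)$ consists of the limits of
$s_i^{-1}\exp_x^{-1}y_i$ with $S\ni y_i\to x$ and $s_i\downarrow0$. Its polar in
$T_xM$ is the Fr\'echet normal cone $N_S(x)$. One has $N^P_S(x)\subset N_S(x)$, with
equality if $S$ is prox-regular \cite{Federer,FPR}.

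A \emph{modulus} is a continuous, concave, nondecreasing function
$\omega:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. Then $\omega(r)/r$ is
nonincreasing. In particular $\omega(\lambda r)\le\lambda\omega(r)$ for $\lambda\ge1$,
and $r\le C\omega(r)$ for bounded $r$.

\begin{definition}
The set $S$ is $\omega$-regular if each of its points has a convex neighborhood $U$
and a constant $C$ such that
\[
\li v,\exp_x^{-1}y\ri\le C|v|\,d(x,y)\,\omega(d(x,y))
\qquad\forall\,x,y\in S\cap U,\ v\in N^P_S(x).
\]
\end{definition}

For $\omega(r)=r$ this is prox-regularity. Besides \eqref{D} we use the condition
\begin{equation}\label{O}
\omega(r)=o(\sqrt r)\quad\text{as } r\to0, \tag{O}
\end{equation}
and we put
\[
\kappa(r):=\sum_{k\ge0}\omega(2^{-k}r),\qquad
\Omega(r):=\int_0^r\frac{\omega(s)^2}{s^2}\,ds .
\]
If $\eps_j=\omega(2^{-j}r)/\sqrt{2^{-j}r}$, then
$\kappa(2^{-j}r)/\sqrt{2^{-j}r}=\sum_{k\ge0}2^{-k/2}\eps_{j+k}$, and
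$\sum_{j\geq0}\eps_j^2\le2\Omega(r)$ by the monotonicity of $\omega(s)/s$. Hence
\eqref{D} implies \eqref{O}, and \eqref{O} implies $\kappa(r)=o(\sqrt r)$. Young's
inequality gives
\begin{equation}\label{sum}
\sum_{j\ge0}2^j\kappa(2^{-j}r)^2\le Cr\,\Omega(r).
\end{equation}

By Nash's theorem \cite{Nash} we regard $M$ as isometrically embedded in $\RR^N$, and
$d_E$ denotes the Euclidean distance to a set $E$. Locally uniformly on $M$,
\begin{equation}\label{exp}
|\exp_x^{-1}y-(y-x)|\le C|y-x|^2 .
\end{equation}
Thus $T^B_S(x)$ is also the Bouligand cone of $S$ as a subset of $\RR^N$. Since $S$ is
locally compact, every point of $\RR^N$ close enough to a given compact subset of $S$
has at least one nearest point in $S$.

\begin{lemma}\label{hull}
Let $S$ be $\omega$-regular and $K\subset S$ compact. There are $r_0,C>0$ such that,
if $E\subset S\cap\{d_K\le r_0\}$ and $\operatorname{diam}E\le r\le r_0$, then
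$d_S\le Cr\omega(r)$ on the closed convex hull $\cconv E$.
\end{lemma}

\begin{proof}
Let $z\in\cconv E$, let $x\in S$ be nearest to $z$, and put $\nu=z-x$. Then
$\li\nu,y-x\ri\le\frac12|y-x|^2$ for $y\in S$, so by \eqref{exp} the component of $\nu$
in $T_xM$ lies in $N^P_S(x)$. Every $y\in E$ satisfies $|y-x|\le2r$. For small $r_0$,
compactness, $\omega$-regularity and \eqref{exp} therefore give
$\li\nu,y-x\ri\le C|\nu|r\omega(r)$ for $y\in E$. This inequality extends to
$\cconv E$, and we take $y=z$.
\end{proof}

The next lemma provides examples, such as $C^{1,\omega}$ images of convex sets.

\begin{lemma}\label{image}
Let $D\subset\RR^m$ be compact and prox-regular and let $\Phi:D\to\RR^n$ be
bi-Lipschitz. Suppose that there are uniformly bounded linear maps $L_p$ with
\[
|\Phi(p')-\Phi(p)-L_p(p'-p)|\le C|p'-p|\,\omega(|p'-p|)\qquad\forall\,p,p'\in D.
\]
Then $\Phi(D)$ is $\omega$-regular and $T^B_{\Phi(D)}(\Phi(p))=L_pT^B_D(p)$.
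\end{lemma}

\begin{proof}
The formula for the cone follows from the expansion and the bi-Lipschitz property. By
\cite[Theorem 4.18]{Federer}, the distance from $p'-p$ to $T^B_D(p)$ is at most
$C|p'-p|^2$. So for $x,y\in\Phi(D)$ the distance from $y-x$ to $T^B_{\Phi(D)}(x)$ is at
most $C|y-x|\omega(|y-x|)$. Proximal normals at $x$ are nonpositive on this cone, and
the claim follows.
\end{proof}

We write $\|\cdot\|$ for the $L^2$ norm. The space $H^{1/2}(J)$ consists of the
$u\in L^2(J)$ with $\iint_{J\times J}|u(t)-u(s)|^2|t-s|^{-2}\,ds\,dt<\infty$. For
scalar or vector functions we set
\[
X:=C^0(I)\cap H^{1/2}(I),\qquad
X_0:=\{v\in C^0(\RR)\cap H^{1/2}(\RR): v=0\text{ outside }(0,1)\},
\]
each with the sum of the two norms. The scalar space $X$ is a separable Banach algebra,
stable under composition with Lipschitz functions, in which $C^\infty(I)$ is dense.
Multiplication by $\phi\in C_c^\infty(0,1)$ is bounded from $X$ to $X_0$.

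Let $\tau_\eps(v)=(1-\eps/|v|)_+$, with $\tau_\eps(0)=0$. The map
$v\mapsto v-\tau_\eps(v)v$ is $1$-Lipschitz and bounded by $\eps$. Dominated
convergence in the double integral shows that, for $V$ in $X$ or in $X_0$,
\begin{equation}\label{trunc}
\tau_\eps(V)V\to V\quad\text{in the same space as }\eps\to0.
\end{equation}
Truncating and mollifying, we see that $C_c^\infty(0,1)$ is dense in $X_0$. We also
need a standard estimate from real interpolation: for finitely many
$u_k\in H^1(\RR)$, $k\ge0$,
\begin{equation}\label{J}
\Big\|\sum u_k\Big\|_{H^{1/2}(\RR)}^2
\le C\sum\big(2^k\|u_k\|^2+2^{-k}\|\dot u_k\|^2\big).
\end{equation}
It follows from the Cauchy--Schwarz inequality for the Fourier transforms, since
$\sum_{k\ge0}(2^k+2^{-k}\lambda^2)^{-1}\le C(1+|\lambda|)^{-1}$.

Let $W^{3/2,2}(I,M)$ be the set of $\gamma\in H^1(I,M)$ with
$\dot\gamma\in H^{1/2}(I)$. For such a curve, $V\mapsto-\int_0^1\li\dot\gamma,\dot
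V\ri dt$ is continuous on $H^1_0(I,\RR^N)$ for the norm of $H^{1/2}(\RR)$, as one sees
by extending $\dot\gamma$ to an element of $H^{1/2}(\RR)$. We denote its continuous
extension to $X_0$ by $[\ddot\gamma,V]$. If $\gamma\in W^{2,2}$, it equals
$\int_0^1\li\ddot\gamma,V\ri dt$, and we then use the bracket for every continuous $V$.

When $V(t)\in T_{\gamma(t)}M$ for all $t$, we write $[D_t\dot\gamma,V]$ for
$[\ddot\gamma,V]$. This does not depend on the embedding. Indeed, $H^1$ functions are
multipliers of $H^{1/2}$, so the classes above are intrinsic and the $H^1_0$ fields
along $\gamma$ are dense among those of class $X_0$. On the former, the bracket is
$-\int_0^1\li\dot\gamma,D_tV\ri dt$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Projection of curves and tangent fields}\label{sec3}

Fix $p_0,p_1\in S$. As in \cite{FPR}, let
\[
\cA:=\{\gamma\in H^1(I,M):\gamma(I)\subset S,\ \gamma(0)=p_0,\ \gamma(1)=p_1\},
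\]
and let $f(\gamma)=\frac12\|\dot\gamma\|^2$ on $\cA$ and $f=+\infty$ elsewhere. For
$\gamma\in\cA$, a field $\xi\in L^2(I,\gamma^{-1}TM)$ belongs to $D^-f(\gamma)$ if
\[
\liminf_{\eta\to\gamma\ \mathrm{uniformly}}
\frac{f(\eta)-f(\gamma)-\li\xi,\exp_\gamma^{-1}\eta\ri_{L^2}}
{\|\exp_\gamma^{-1}\eta\|}\ge0 .
\]
By \eqref{exp}, this is equivalent to
\begin{equation}\label{sub}
f(\eta)\ge f(\gamma)+\li\xi,\eta-\gamma\ri_{L^2}-o(\|\eta-\gamma\|)
\quad\text{as }\|\eta-\gamma\|_\infty\to0 .
\end{equation}
One may equally let $\eta\to\gamma$ in $L^2$: only curves of bounded energy can violate
\eqref{sub}, and on these the two convergences agree.

\begin{definition}\label{weak}
A tangent test field along $\gamma\in\cA$ is a field $V\in X_0$ with
$V(t)\in T^B_S(\gamma(t))$ for all $t\in I$. The curve $\gamma$ is a weak geodesic on
$S$ if
\begin{itemize}
\item[(a)] $\gamma\in W^{3/2,2}(I,M)$;
\item[(b)] $[D_t\dot\gamma,V]\le0$ for every tangent test field $V$.
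\end{itemize}
\end{definition}

The results of Section \ref{sec4} show that on prox-regular sets this agrees with the
definition in \cite{FPR}. \emph{For the rest of this section, $S$ is $\omega$-regular
and \eqref{O} holds.}

Our first theorem replaces the metric projection. Its essential feature is that the
loss of energy is quadratic in the modulus.

\begin{theorem}\label{proj}
Let $K\subset S$ be compact and $C_0>0$. There are $r_1,C>0$ with the following
property. Let $J$ be a compact interval, and let $\zeta\in H^1(J,\RR^N)$ and
$\delta\in H^1(J)$ satisfy
\[
d_K(\zeta)\le r_1,\qquad 0\le\delta\le r_1,\qquad
d_S(\zeta)\le C_0\,\delta\,\omega(\delta)\qquad\text{on }J.
\]
Then there is an $H^1$ curve $\eta:J\to S$, with $\eta(t)=\zeta(t)$ whenever
$\zeta(t)\in S$, such that
\[
|\eta-\zeta|\le C\delta\,\omega(\delta),\qquad
|\dot\eta|^2\le|\dot\zeta|^2+C\kappa(\delta)^2\big(|\dot\zeta|^2+\dot\delta^2\big)
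\quad\text{a.e.}
\]
\end{theorem}

\begin{proof}
Take $60r_1\le r_0$ and $2C_0\omega(r_1)\le1$. We first describe one step
$\zeta\mapsto\zeta^+$, in which we allow $d_K(\zeta)\le2r_1$.

On $\{\delta=0\}$ put $\zeta^+=\zeta$. On a component $J'$ of $\{\delta>0\}$, let $s$
be a primitive of $(|\dot\zeta|+|\dot\delta|)/\delta$. For $j\in\mathbb Z$ let
$J_j=\{t\in J':|s(t)-j|<1\}$, discarding the empty ones, and let $E_j$ be the set of
all points of $S$ nearest to some point of $\zeta(J_j)$. On $J_j$ the function $\delta$
varies by a factor at most $e^2$, and $d_S(\zeta)\le\delta$. Hence, for $t\in J_j$,
\[
\operatorname{diam}\zeta(J_j)\le2e^2\delta(t),\qquad
\operatorname{diam}E_j\le4e^2\delta(t)\le 30\,\delta(t).
\]
Let $P_j$ be the projection onto the convex set $\cconv E_j$. Put
$\chi_j=\cos\frac\pi2(s-j)$ on $J_j$ and $\chi_j=0$ elsewhere. Then $\sum\chi_j^2=1$
on $J'$, and we define
\[
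\zeta^+:=\sum_j\chi_j^2\,P_j\zeta .
\]

At a given $t$, all sums below run over the one or two indices with $t\in J_j$. For
these, $n_j:=P_j\zeta-\zeta$ satisfies $|n_j|\le d_S(\zeta)$, and the sets $E_j$ have a
common point. Lemma \ref{hull}, applied to their union, gives
\begin{equation}\label{step1}
|\zeta^+-\zeta|\le d_S(\zeta),\qquad
d_S(\zeta^+)\le C_1\tfrac\delta2\,\omega\big(\tfrac\delta2\big).
\end{equation}
Here $C_1$ does not depend on $C_0$, so we may assume from the start that
$C_0\ge C_1$.

Let $a_j$ be the derivative of $P_j\zeta$. Almost everywhere $|a_j|\le|\dot\zeta|$.
Also $\li a_j,n_j\ri=0$, because $t'\mapsto\li P_j\zeta(t'),n_j(t)\ri$ has a minimum at
$t'=t$. Since $\sum\chi_j\dot\chi_j=0$, we have $\dot\zeta^+=a+u$ with
\[
a=\sum\chi_j^2a_j,\qquad u=2\sum\chi_j\dot\chi_jn_j .
\]
Put $\alpha^2=\sum\chi_j^2|a_j-a|^2$ and $\beta^2=4\sum\dot\chi_j^2|n_j|^2$. Then
$|a|^2+\alpha^2\le|\dot\zeta|^2$, $|u|\le\beta$, and
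\[
\li a,u\ri=2\sum\chi_j\dot\chi_j\li a-a_j,n_j\ri\le\alpha\beta .
\]
Therefore $|a+u|^2\le|\dot\zeta|^2-\alpha^2+2\alpha\beta+\beta^2
\le|\dot\zeta|^2+2\beta^2$, which gives
\begin{equation}\label{step2}
|\dot\zeta^+|^2\le|\dot\zeta|^2+C\omega(\delta)^2\big(|\dot\zeta|^2+\dot\delta^2\big)
\end{equation}
a.e.\ on $\{\delta>0\}$. The function $\zeta^+-\zeta$ is continuous on $J$, vanishes on
$\{\delta=0\}$, and is locally absolutely continuous elsewhere with square integrable
derivative. So it lies in $H^1(J)$, its derivative vanishes a.e.\ on $\{\delta=0\}$,
and \eqref{step2} holds a.e.\ on $J$.

Now let $\zeta_0=\zeta$, and obtain $\zeta_{k+1}$ from $\zeta_k$ by this step with
$2^{-k}\delta$ in place of $\delta$. By \eqref{step1} the hypotheses are preserved and
$|\zeta_{k+1}-\zeta_k|\le C_02^{-k}\delta\omega(\delta)$. Thus $\zeta_k$ converges
uniformly to a curve $\eta$ in $S$, which agrees with $\zeta$ where $\zeta\in S$. By
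\eqref{step2},
\begin{align*}
|\dot\zeta_k|^2+\dot\delta^2
&\le\big(|\dot\zeta|^2+\dot\delta^2\big)\prod_{j<k}\big(1+C\omega(2^{-j}\delta)^2\big)\\
&\le\big(|\dot\zeta|^2+\dot\delta^2\big)\big(1+C\kappa(\delta)^2\big),
\end{align*}
and this bound passes to the limit.
\end{proof}

We next associate a tangent field with each competitor, by repeatedly halving its
distance to $\gamma$. We shall work under one of the two hypotheses
\begin{itemize}
\item[(H1)] $\gamma\in W^{2,2}(I,M)$;
\item[(H2)] $\gamma\in W^{3/2,2}(I,M)$ and \eqref{D} holds.
\end{itemize}

\begin{theorem}\label{field}
Let $\gamma\in\cA$ satisfy {\rm(H1)} or {\rm(H2)}. There are $r_2,C>0$ such that, for
every $\eta=\gamma+w\in\cA$ with $\|w\|_\infty\le r_2$, there are
$V_k\in H^1_0(I,\RR^N)$ with
\[
\gamma+2^{-k}V_k\in\cA,\qquad |V_k|\le2|w|,\qquad 2^{-k}\|\dot V_k\|^2\to0,
\]
which converge uniformly to a field $V$ satisfying
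\begin{equation}\label{Vw}
V(t)\in T^B_S(\gamma(t))\quad\forall\,t\in I,\qquad |V-w|\le C|w|\,\kappa(|w|).
\end{equation}
Under {\rm(H2)}, moreover, $V_k\to V$ in $X_0$ and
\begin{equation}\label{key}
f(\eta)-f(\gamma)\ge-[\ddot\gamma,V]+\frac18\|\dot w\|^2
-C\int_0^1|w|\,\Omega(|w|)\,|\dot\gamma|^2dt .
\end{equation}
\end{theorem}

\begin{proof}
Put $V_0=w$, $\delta_k=2^{-k}|w|$ and $G=|\dot\gamma|^2+|\dot\eta|^2$. Suppose that
$\eta_k=\gamma+2^{-k}V_k\in\cA$ and $|V_k|\le2|w|$. By Lemma \ref{hull} with
$K=\gamma(I)$, the curve $\zeta=\frac12(\gamma+\eta_k)$ satisfies
$d_S(\zeta)\le C_0\delta_k\omega(\delta_k)$. Theorem \ref{proj}, with
$\delta=\delta_k$, produces $\eta_{k+1}=\gamma+2^{-k-1}V_{k+1}\in\cA$ with
\begin{equation}\label{incr}
|V_{k+1}-V_k|\le C|w|\,\omega(\delta_k).
\end{equation}
Hence $|V_{k+1}-w|\le C|w|\kappa(|w|)\le|w|$ if $r_2$ is small, and the induction
continues. The $V_k$ converge uniformly, and the limit satisfies \eqref{Vw} by the
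definition of $T^B_S$.

Note that $\dot\delta_k^2\le2G$. If $|\dot\eta_k|^2\le c_kG$ with $1\le c_k\le2$, then
$|\dot\zeta|^2\le c_kG$, and Theorem \ref{proj} gives
\begin{equation}\label{half}
|\dot\gamma+2^{-k-1}\dot V_{k+1}|^2\le|\dot\gamma+2^{-k-1}\dot V_k|^2
+C\kappa(\delta_k)^2G .
\end{equation}
We may thus take $c_0=1$ and $c_{k+1}=c_k+C\kappa(2^{-k}r_2)^2$. These numbers stay
below $2$ for small $r_2$, so \eqref{half} holds for all $k$. Put
$\ell_k=\int_0^1\li\dot\gamma,\dot V_k\ri dt$ and $b_k=2^{-k}\|\dot V_k\|^2$. Expanding
\eqref{half}, multiplying by $2^k$ and integrating, we get
\begin{equation}\label{rec}
\ell_{k+1}+\tfrac12b_{k+1}\le\ell_k+\tfrac14b_k+C\int_0^12^k\kappa(\delta_k)^2G\,dt .
\end{equation}

Under (H1), $\ell_k-\ell_{k+1}=\int_0^1\li\ddot\gamma,V_{k+1}-V_k\ri dt\to0$, and the
last term of \eqref{rec} tends to $0$ by \eqref{O}. Thus $b_{k+1}\le\frac12b_k+o(1)$,
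and $b_k\to0$.

Under (H2), we sum \eqref{rec} and use \eqref{sum} to obtain
\begin{equation}\label{recsum}
\ell_n+\frac14\sum_{k=1}^nb_k\le\ell_0+\frac14b_0+C\int_0^1|w|\,\Omega(|w|)\,G\,dt .
\end{equation}
By \eqref{J} and \eqref{incr},
\begin{equation}\label{cauchy}
\|V_n-V_m\|^2_{H^{1/2}(\RR)}\le C\sum_{k=m}^n\big(2^k\omega(2^{-k}r_2)^2+b_k\big).
\end{equation}
Since $\dot\gamma\in H^{1/2}$, it follows that
$|\ell_n|\le C'(1+\sum_{k=1}^nb_k)^{1/2}$ with $C'$ independent of $n$. Then
\eqref{recsum} forces $\sum b_k<\infty$. By \eqref{cauchy}, $V_n\to V$ in $X_0$, and so
$\ell_n\to-[\ddot\gamma,V]$. Finally,
\[
\ell_0+\tfrac14b_0=f(\eta)-f(\gamma)-\tfrac14\|\dot w\|^2,\qquad
G\le3|\dot\gamma|^2+2|\dot w|^2 .
\]
For small $r_2$, letting $n\to\infty$ in \eqref{recsum} gives \eqref{key}.
\end{proof}

Let $\cF$ denote the set of nonnegative multiples of the fields $V$ obtained in this
way.

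\begin{lemma}\label{var}
Let $\gamma\in\cA$ satisfy {\rm(H1)} or {\rm(H2)}.
\begin{itemize}
\item[(i)] For $0<t_0<1$, the set $\{V(t_0):V\in\cF\}$ is dense in
$T^B_S(\gamma(t_0))$.
\item[(ii)] If $\xi\in D^-f(\gamma)$, $V\in\cF$ and $0\le\phi\in C_c^\infty(0,1)$,
then
\[
\li\xi,\phi V\ri_{L^2}+[\ddot\gamma,\phi V]\le0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x=\gamma(t_0)$ and $v=\lim(y_i-x)/s_i$, where $S\ni y_i\to x$ and
$s_i\downarrow0$. Apply Lemma \ref{hull} and Theorem \ref{proj} to the segment from $x$
to $y_i$, with $\delta=|y_i-x|$. We obtain Lipschitz paths in $S$ from $x$ to $y_i$
whose diameters tend to $0$. Reparametrize $\gamma$ so that it rests at $x$ on a short
interval around $t_0$, and insert there this path and its reverse. This gives
$\eta_i\in\cA$ with $\eta_i(t_0)=y_i$ and $\eta_i\to\gamma$ uniformly. By \eqref{Vw},
the corresponding fields $V^i$ satisfy $V^i(t_0)/s_i\to v$.

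(ii) We may assume that $\phi\le1$ and that $V=\lim V_k$ as in Theorem \ref{field}. At
each time, $\zeta_k=\gamma+2^{-k}\phi V_k$ lies on a segment with ends in $S$ and
length at most $2^{1-k}r_2$. For large $k$, Lemma \ref{hull} and Theorem \ref{proj},
with $\delta=2^{-k}r_2$, give $\tilde\eta_k\in\cA$ such that
$2^k(\tilde\eta_k-\gamma)\to\phi V$ uniformly and
\[
2^k\big(f(\tilde\eta_k)-f(\gamma)\big)\le-[\ddot\gamma,\phi V_k]
+2^{-k-1}\|(\phi V_k)'\|^2+C2^k\kappa(2^{-k}r_2)^2\|\dot\zeta_k\|^2 .
\]
The right side tends to $-[\ddot\gamma,\phi V]$. By \eqref{sub}, the lower limit of the
left side is at least $\li\xi,\phi V\ri_{L^2}$.
\end{proof}

To pass from $\cF$ to all tangent test fields, uniform approximation is not enough. We
use the following lemma, which is in the spirit of the pointwise description of
$C^1$-convex subsets of Sobolev spaces by Dal Maso, Defranceschi and Vitali \cite{DDV}.

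\begin{lemma}\label{cone}
Let $\cC$ be a nonempty closed convex cone of $\RR^N$-valued functions in $X$, stable
under multiplication by nonnegative functions in $X$. Put
$\cC(t)=\{U(t):U\in\cC\}$. If $V\in X$ and $V(t)\in\overline{\cC(t)}$ for all $t\in I$,
then $V\in\cC$.
\end{lemma}

\begin{proof}
Let $(U_i)$ be dense in the intersection of $\cC$ with the unit ball of $X$, and let
$U_*=\sum2^{-i}U_i\in\cC$. A linear functional which is nonnegative on $\cC(t)$ and
vanishes at $U_*(t)$ vanishes at every $U_i(t)$, hence on $\cC(t)$. So $U_*(t)$ lies in
the relative interior $\operatorname{ri}\cC(t)$ for every $t$.

Let $n(t)=\dim\operatorname{span}\cC(t)$. We prove by downward induction on $k$ that the
lemma holds for the fields $V$ which vanish on $\{n<k\}$. For $k=N+1$ this is trivial,
and $k=0$ is the full statement.

Assume it for $k+1$, and let $V$ vanish on $\{n<k\}$. Since $\cC$ is closed, we may
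replace $V$ by $V+\eps|V|U_*$. Thus we assume that $V(t)\in\operatorname{ri}\cC(t)$
whenever $V(t)\ne0$. The support of $\tau_\eps(V)$ is a compact subset of $\{V\ne0\}$.
By \eqref{trunc} and a partition of unity, it is therefore enough to prove that
$\phi V\in\cC$ for all smooth $\phi\ge0$ supported near a given $t_0$ with
$V(t_0)\neq0$.

Let $m=n(t_0)$, so that $m\ge k$. Choose $W_1,\dots,W_m\in\cC$ whose values at $t_0$
form a basis of $\operatorname{span}\cC(t_0)$ in which $V(t_0)$ has positive
coordinates. For instance, take the vertices of a small simplex centered at $V(t_0)$ and
orthogonal to it. Near $t_0$ the $W_i(t)$ are independent, and we write
\[
V=W+R,\qquad W=\sum\lambda_iW_i,\qquad R\perp W_1,\dots,W_m .
\]
On a neighborhood of $t_0$, the $\lambda_i$ are positive, and the $\lambda_i$ and $R$
are continuous and of class $H^{1/2}$. If $n(t)\le m$, then the $W_i(t)$ span
$\operatorname{span}\cC(t)$, so $R(t)=0$. Now
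\[
\phi\,\big(W+\tau_\eps(R)R\big)=\phi\,(1-\tau_\eps(R))\,W+\phi\,\tau_\eps(R)\,V .
\]
The first term on the right lies in $\cC$. The second vanishes on $\{n<k+1\}$, so it
lies in $\cC$ by the induction hypothesis. By \eqref{trunc}, the left side tends to
$\phi V$ in $X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Critical points of the energy functional}\label{sec4}

We begin with the regularity of the curves at which $f$ is subdifferentiable.

\begin{lemma}\label{reg}
Let $S$ be $\omega$-regular, assume \eqref{D}, and let $\gamma\in\cA$ and
$\xi\in D^-f(\gamma)$. Then $\gamma$ is Lipschitz and $\gamma\in W^{3/2,2}(I,M)$. If
$\xi=0$, then $\gamma$ has constant speed. If $\omega(r)=r$, then
$\gamma\in W^{2,2}(I,M)$.
\end{lemma}

\begin{proof}
Let $\lambda>\|\xi\|$. For $\eta$ uniformly close to $\gamma$,
\begin{equation}\label{calm}
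f(\eta)\ge f(\gamma)-\lambda\|\eta-\gamma\| .
\end{equation}
For $\phi\in C_c^\infty(0,1)$ and small $|s|$, take
$\eta=\gamma\circ(\mathrm{id}+s\phi)^{-1}$. Then
\[
f(\eta)=\frac12\int_0^1\frac{|\dot\gamma|^2}{1+s\dot\phi}\,dt,\qquad
\|\eta-\gamma\|\le2|s|\,\|\phi\|_\infty\|\dot\gamma\| .
\]
Letting $s\to0^\pm$, we find
$\big|\int_0^1|\dot\gamma|^2\dot\phi\,dt\big|\le4\lambda\|\dot\gamma\|\,\|\phi\|_\infty$.
So $|\dot\gamma|^2$ has bounded variation and is bounded. If $\xi=0$, we let
$\lambda\to0$ and see that it is constant.

Extend $\dot\gamma=\sum_{m\ge0}c_m\cos m\pi t$ as an even $2$-periodic function, extend
$\gamma$ as its primitive, and put
\[
\zeta_h(t)=\frac1{2h}\int_{t-h}^{t+h}\gamma(s)\,ds,\qquad
E(h)^2=\sum_m\min\{1,mh\}^2|c_m|^2 .
\]
The extensions of $\gamma-\gamma(0)$ and $\gamma-\gamma(1)$ are odd about $0$ and $1$,
respectively. Hence, for small $h$, the curve $\zeta_h$ has end points $p_0,p_1$, and
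$\zeta_h(t)\in\cconv\gamma(I\cap[t-h,t+h])$. Lemma \ref{hull} and Theorem \ref{proj},
with $\delta=h$, give $\eta\in\cA$ with
\[
|\eta-\zeta_h|\le Ch\omega(h),\qquad
f(\eta)\le\tfrac12\|\dot\zeta_h\|^2+C\kappa(h)^2 .
\]
Averaging multiplies $c_m$ by $\mu(mh)$, where $\mu(s)=\sin(\pi s)/(\pi s)$. For $s>0$
we have $1-\mu(s)^2\ge c\min\{1,s\}^2$ with $c>0$, and $|1-\mu(s)|\le Cs\min\{1,s\}$.
Thus
\[
\|\dot\gamma\|^2-\|\dot\zeta_h\|^2\ge \tfrac c2E(h)^2,\qquad
\|\gamma-\zeta_h\|\le ChE(h).
\]
Now \eqref{calm} gives $E(h)^2\le C\big(\kappa(h)^2+hE(h)+h\omega(h)\big)$, and so
$E(h)\le C\kappa(h)$ for small $h$. By \eqref{sum},
\[
\sum_m m|c_m|^2\le2\sum_{k\ge0}2^kE(2^{-k})^2<\infty,
\]
so $\dot\gamma\in H^{1/2}(I)$. If $\omega(r)=r$, then $E(h)\le Ch$, and
$\sum m^2|c_m|^2<\infty$.
\end{proof}

\begin{theorem}\label{main}
Let $S\subset M$ be closed and $\omega$-regular, where $\omega$ satisfies \eqref{D}.
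Let $\gamma\in\cA$ and $\xi\in L^2(I,\gamma^{-1}TM)$. Then $\xi\in D^-f(\gamma)$ if and
only if $\gamma\in W^{3/2,2}(I,M)$ and
\begin{equation}\label{incl}
\li\xi,V\ri_{L^2}+[D_t\dot\gamma,V]\le0\quad\text{for every tangent test field }V.
\end{equation}
In this case, for all $\eta=\gamma+w\in\cA$ uniformly close to $\gamma$,
\begin{equation}\label{quant}
\begin{split}
f(\eta)\ge f(\gamma)&+\li\xi,w\ri_{L^2}+\frac18\|\dot w\|^2\\
&-C\int_0^1|w|\big(\Omega(|w|)\,|\dot\gamma|^2+\kappa(|w|)\,|\xi|\big)dt .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Let $\xi\in D^-f(\gamma)$. By Lemma \ref{reg}, (H2) holds. Let $\cC$ be the set of
$\RR^N$-valued $U\in X$ such that
\[
\li\xi,\phi U\ri_{L^2}+[\ddot\gamma,\phi U]\le0
\qquad\text{for all }0\le\phi\in C_c^\infty(0,1).
\]
This is a closed convex cone. It is stable under multiplication by nonnegative smooth
functions, and hence by nonnegative functions in $X$. By Lemma \ref{var}, we have
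$\cF\subset\cC$ and $T^B_S(\gamma(t))\subset\overline{\cC(t)}$ for $0<t<1$.

If $V$ is a tangent test field, Lemma \ref{cone} shows that $\tau_\eps(V)V\in\cC$. This
field has compact support in $(0,1)$. Taking $\phi=1$ on its support and then using
\eqref{trunc}, we obtain \eqref{incl}.

Conversely, let $\gamma\in W^{3/2,2}(I,M)$ satisfy \eqref{incl}, and let
$\eta=\gamma+w\in\cA$ with $\|w\|_\infty\le r_2$. The field $V$ of Theorem \ref{field}
is a tangent test field, so
\[
-[\ddot\gamma,V]\ge\li\xi,V\ri_{L^2}
\ge\li\xi,w\ri_{L^2}-C\int_0^1|\xi|\,|w|\,\kappa(|w|)\,dt .
\]
Together with \eqref{key}, this proves \eqref{quant}. Since
$H^{1/2}(I)\subset L^4(I)$, the integral in \eqref{quant} is at most
\[
\big(\Omega(\|w\|_\infty)\|\dot\gamma\|_{L^4}^2+\kappa(\|w\|_\infty)\|\xi\|\big)\|w\|
=o(\|w\|).
\]
Hence \eqref{sub} holds.
\end{proof}

\begin{corollary}\label{crit}
Under the hypotheses of Theorem \ref{main}, $0\in D^-f(\gamma)$ if and only if $\gamma$
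is a weak geodesic on $S$. In particular, every minimizer of $f$ is a weak geodesic.
\end{corollary}

For curves in $W^{2,2}$ the condition becomes pointwise, and \eqref{O} suffices.

\begin{theorem}\label{W22}
Let $S$ be $\omega$-regular with $\omega(r)=o(\sqrt r)$, and let
$\gamma\in\cA\cap W^{2,2}(I,M)$. Then
\[
D^-f(\gamma)=\{\xi\in L^2(I,\gamma^{-1}TM):\
\xi+D_t\dot\gamma\in N_S(\gamma)\ \text{a.e.}\}.
\]
The inclusion $\supset$ holds for every closed set $S$.
\end{theorem}

\begin{proof}
Let $\xi\in D^-f(\gamma)$, and choose a countable, uniformly dense subset of $\cF$. By
Lemma \ref{var}(ii), for almost every $t$ we have
$\li\xi(t)+D_t\dot\gamma(t),V(t)\ri\le0$ for all $V$ in this subset. Lemma \ref{var}(i)
then gives $\xi(t)+D_t\dot\gamma(t)\in N_S(\gamma(t))$.

Conversely, assume this inclusion. Then $\nu=\xi+\ddot\gamma$ is a.e.\ nonpositive on
$T^B_S(\gamma)$. Let $\gamma+w_i\in\cA$ with $w_i\to0$ uniformly, and put
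$g_i=\li\nu,w_i\ri_+/|w_i|$, with $g_i=0$ where $w_i=0$. Then $g_i\le|\nu|$ and
$g_i\to0$ a.e., so $\|g_i\|\to0$. Since
\[
f(\gamma+w_i)-f(\gamma)-\li\xi,w_i\ri_{L^2}\ge-\li\nu,w_i\ri_{L^2}
\ge-\|g_i\|\,\|w_i\|,
\]
we obtain \eqref{sub}.
\end{proof}

For $\omega(r)=r$, Lemma \ref{reg} and Theorem \ref{W22} give the characterization
\eqref{old} of \cite{FPR}. We close the section with the regularity of weak geodesics.

\begin{proposition}\label{holder}
Let $S$ be $\omega$-regular and assume \eqref{D}. Every weak geodesic $\gamma$ on $S$
has constant speed, and $\dot\gamma$ has modulus of continuity $C\sqrt{h\Omega(h)}$. In
particular, $\gamma\in C^{1,\alpha}$ if $\omega(r)=r^\alpha$ with $1/2<\alpha\le1$.
\end{proposition}

\begin{proof}
The speed is constant by Corollary \ref{crit} and Lemma \ref{reg}. Let $J\subset I$ be
an interval of small length $h$, and let $\zeta$ be the affine curve on $J$ with the
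same ends as $\gamma|_J$. Replace $\gamma|_J$ by the curve which Theorem \ref{proj}
associates with $\zeta$ and $\delta=h$. The resulting $\eta\in\cA$ satisfies
$|\eta-\gamma|\le Ch$ and
\[
f(\eta)-f(\gamma)\le-\frac12\int_J|\dot\gamma-\dot\zeta|^2dt+Ch\kappa(h)^2 .
\]
By \eqref{quant}, \eqref{sum} and the concavity of $\Omega$, we get
$h^{-1}\int_J|\dot\gamma-\dot\zeta|^2dt\le Ch\Omega(h)$. Here $\dot\zeta$ is the mean of
$\dot\gamma$ on $J$. Comparing the means on successively halved intervals, we find
$|\dot\gamma-\dot\zeta|\le C\sum_k\sqrt{2^{-k}h\Omega(h)}$ a.e.\ on $J$.
\end{proof}

The exponent $\alpha$ is optimal. Indeed, by Lemma \ref{image} an embedded
$C^{1,\alpha}$ arc in $\RR^n$ is $r^\alpha$-regular, and its constant speed
parametrization minimizes the energy. This also shows that the class $W^{2,2}$ cannot
be kept in the definition of weak geodesics when $\alpha<1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
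\section{Sharpness of the Dini condition}\label{sec5}

Both examples of this section change lengths by means of corrugations. This idea goes
back to Nash \cite{Nash54} and is used near the exponent $1/2$ in \cite{DI}. We write
$f_S$ for the energy functional associated with $S$.

\begin{theorem}\label{sharp}
Let $\omega$ be a modulus for which \eqref{D} fails. There are compact $\omega$-regular
sets $S,S'\subset\RR^3$ and a unit speed $C^1$ curve $\gamma:I\to S\cap S'$ such that
\begin{itemize}
\item[(i)] $T^B_S(\gamma(t))=T^B_{S'}(\gamma(t))$ and
$N^P_S(\gamma(t))=N^P_{S'}(\gamma(t))$ for all $t\in I$;
\item[(ii)] $\gamma$ minimizes $f_S$, so that $0\in D^-f_S(\gamma)$;
\item[(iii)] $D^-f_{S'}(\gamma)=\emptyset$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the scales.} We use a standard discretization of a modulus, usually
attributed to Oskolkov. Since \eqref{D} fails, $\omega(r)/r\to\infty$ as $r\to0$. Let
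$h_0=1$, write $\omega_k=\omega(h_k)$, and let $h_{k+1}$ be the largest integer power
of $2$ such that
\[
\omega_{k+1}\le\tfrac12\omega_k,\qquad \omega_{k+1}/h_{k+1}\ge2\omega_k/h_k .
\]
Then $h_{k+1}\le h_k/4$. By maximality, either $\omega_k<4\omega_{k+1}$ or
$\omega_{k+1}/h_{k+1}<4\omega_k/h_k$. Accordingly,
$\int_{h_{k+1}}^{h_k}\omega(r)^2r^{-2}dr$ is at most $16\omega_{k+1}^2/h_{k+1}$ or
$16\omega_k^2/h_k$. Hence
\begin{equation}\label{div}
\sum_k\omega_k^2/h_k=\infty .
\end{equation}
Summing two geometric series gives $\sum_k\omega_k\min\{1,r/h_k\}\le4\omega(r)$.
Therefore
\begin{equation}\label{atoms}
|g_k|\le C\omega_k,\quad \operatorname{Lip}g_k\le C\omega_k/h_k
\quad\Longrightarrow\quad \textstyle\sum_k g_k\in C^\omega,
\end{equation}
where $C^\omega$ denotes the functions with modulus of continuity $O(\omega)$.

\emph{Step 2: the curve.} Let $\sigma=10^{-3}$, and for $m\ge1$ let $H_m=4^{-m}$ and
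$J_m=[2H_m,3H_m]$. By \eqref{div} there are finite sets of indices
$A_1<B_1<A_2<B_2<\cdots$ such that $h_k\le H_m^2$ for $k\in A_m\cup B_m$ and
\[
T_m':=\sum_{k\in B_m}\frac{\omega_k^2}{h_k}\ \ge\
T_m:=\sum_{k\in A_m}\frac{\omega_k^2}{h_k}\ \ge\ \frac{m+1}{\sigma H_m}.
\]
We may take $\min A_1$ as large as we wish. Put $\sigma_k=\sigma$ on $A_m$ and
$\sigma_k=-\sigma T_m/T'_m$ on $B_m$. For $k\in A_m\cup B_m$ define
\[
a_k(t)=\omega_k\Big(1-\cos\frac{2\pi t}{h_k}\Big),\qquad
b_k(t)=\sigma_k\omega_k\sin^3\frac{2\pi t}{h_k}\qquad(t\in J_m),
\]
and extend these functions by zero. Then $a_k\in C^{1,1}$ and $b_k\in C^2$. By
\eqref{atoms}, $a=\sum a_k$ and $b=\sum b_k$ belong to $C^\omega$.

Let $j,k\in A_m\cup B_m$ and $l=\max\{j,k\}$. Since $4\sin^3x=3\sin x-\sin3x$, the
product $b_j\dot a_k$ is on $J_m$ a sum of four cosines, with amplitudes at most
$C\omega_j\omega_k/h_k$ and frequencies $|i/h_j\pm1/h_k|$, $i\in\{1,3\}$. These
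frequencies are multiples of $1/H_m$, and the nonzero ones are at least $1/(4h_l)$. The
frequency zero occurs only for $j=k$, and
\begin{equation}\label{mean}
\frac1{H_m}\int_{J_m}b_j\dot a_k\,dt=
\begin{cases}\frac{3\pi}4\,\sigma_k\omega_k^2/h_k,& j=k,\\ 0,& j\ne k.\end{cases}
\end{equation}
By the choice of the $\sigma_k$, these means add up to zero for each $m$.

Define $q(t)=-\int_{2H_m}^tb\dot a$ on $J_m$, and $q=0$ outside $\bigcup J_m$.
Integrating the nonconstant cosines, we can write $q=\sum q_{jk}$, where $q_{jk}$ is
Lipschitz on $I$ and
\[
|q_{jk}|\le C\omega_j\omega_k,\qquad |\dot q_{jk}|\le C\omega_j\omega_k/h_l .
\]
Grouping the terms according to $l$ and using \eqref{atoms}, we get $q\in C^\omega$.
The functions $a,b,q$ are uniformly small when $\min A_1$ is large. They are locally
$C^{1,1}$ on $(0,1]$, where $\dot q+b\dot a=0$. Now set $\gamma(0)=0$ and
\[
\dot\gamma=\big(\sqrt{1-q^2-a^2},\,q,\,a\big),\qquad V=(0,1,b),\qquad
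W=V-\li V,\dot\gamma\ri\dot\gamma .
\]
On $(0,1]$ both $V$ and $\dot\gamma$ are orthogonal to $\ddot\gamma$. Hence so is $W$,
and
\begin{equation}\label{orth}
\li W,\dot\gamma\ri=\li\dot W,\dot\gamma\ri=0 .
\end{equation}

\emph{Step 3: the sets.} For $\rho\in C^2(I)$ with $0<\rho(t)\le t^2$ on $(0,1]$, let
\[
D_\rho=\{(t,y):t\in I,\ 0\le y\le\rho(t)\}.
\]
This set is prox-regular. This is clear away from the origin. Near the origin, its
proximal normals are the nonnegative multiples of $(0,-1)$ on the lower edge and of
$(-\dot\rho(t),1)$ on the upper edge, and the vectors with nonpositive first component
at the origin. All of them satisfy the quadratic estimate with constant
$\|\ddot\rho\|_\infty$.

The function
\[
\Lambda(t)=1+|\dot W(t)|+
\sup_{t'\ne t}\frac{|W(t')-W(t)-\dot W(t)(t'-t)|}{|t'-t|^2}
\]
is locally bounded on $(0,1]$, so we can choose $\rho$ with $\rho\Lambda\le1/10$. Put
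\[
\Psi(t,y)=\gamma(t)+yW(t),\qquad S=\Psi(D_\rho).
\]
We have
\[
\Psi(t',y')-\Psi(t,y)=\gamma(t')-\gamma(t)+(y'-y)W(t')+y\big(W(t')-W(t)\big).
\]
The last term has length at most $|t'-t|/10$, and $\dot\gamma$ and $W$ are uniformly
close to $(1,0,0)$ and $(0,1,0)$. So $\Psi$ is bi-Lipschitz on $D_\rho$. Since
$\dot\gamma,W\in C^\omega$ and $y\Lambda(t)\le1/10$, the same identity gives the
expansion required in Lemma \ref{image}. The columns of $L_{(t,y)}$ are
$\dot\gamma+y\dot W$ and $W$, where $y\dot W$ is read as $0$ at the origin. Thus $S$ is
$\omega$-regular.

Next fix a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on
$[2,\infty)$, and put
\[
\Phi(t,y)=\gamma(t)+y\Big(0,\,1,\,\sum_k\chi(y/h_k)\,b_k(t)\Big),\qquad
S'=\Phi(D_{t^2}).
\]
On $I\times I$, the gradient of $y\chi(y/h_k)b_k(t)$ satisfies the bounds in
\eqref{atoms}. Hence $D\Phi\in C^\omega$. If $\min A_1$ is large, $D\Phi$ is uniformly
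close to the inclusion $\RR^2\to\RR^3$, so $\Phi$ is bi-Lipschitz. By Lemma
\ref{image}, $S'$ is $\omega$-regular.

\emph{Step 4: proof of {\rm(i)} and {\rm(ii)}.} By Lemma \ref{image}, both tangent cones
at $\gamma(t)$ equal $\RR_+\dot\gamma$ for $t=0$, and $\RR\dot\gamma+\RR_+V$ for
$0<t<1$. For $t=1$ we have $W=V$, and both equal $\RR_-\dot\gamma+\RR_+V$. If $t>0$,
the expansions of $\Psi$ and $\Phi$ at $(t,0)$ have quadratic remainders, so both
proximal normal cones are the polar of the tangent cone. Finally, $\Psi(t,y)$ and
$\Phi(t,y)$ are of the form $\gamma(t)+O(t^2)$ on their domains. So at $\gamma(0)$ both
proximal normal cones equal that of the arc $\gamma(I)$. This proves (i).

An $H^1$ curve in $S$ from $\gamma(0)$ to $\gamma(1)$ has the form
$\eta=\Psi(\theta,y)$, with $\theta,y\in H^1(I)$, $\theta(0)=0$ and $\theta(1)=1$. By
\eqref{orth}, $\li\dot\eta,\dot\gamma(\theta)\ri=\dot\theta$ a.e.\ on $\{\theta>0\}$,
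while $\dot\theta=0$ a.e.\ on $\{\theta=0\}$. Hence $|\dot\eta|\ge|\dot\theta|$ and
$f_S(\eta)\ge\frac12=f_S(\gamma)$.

\emph{Step 5: proof of {\rm(iii)}.} Fix $m$, and let $\delta=h_{\max A_m}$ and
$\beta=\sum_{k\in A_m}b_k$. Let $\phi$ be the continuous function which equals $1$ on
$J_m$, vanishes outside $[H_m,4H_m]$, and is affine on the two remaining intervals.
Since $\delta\le H_m^2$, the curve $\eta_m(t)=\Phi(t,\delta\phi(t))$ lies in $S'$. We
have $\chi(\delta/h_k)=1$ on $A_m$ and $\chi(\delta/h_k)=0$ on $B_m$, so
\[
w:=\eta_m-\gamma=\delta\,(0,\phi,\beta).
\]
As $q\dot\phi=0$, formula \eqref{mean} gives
\[
\int_0^1\li\dot\gamma,\dot w\ri dt=-\delta\int_{J_m}\beta\dot a\,dt
=-\frac{3\pi}4\,\sigma\delta H_mT_m .
\]
Moreover, $|\dot\beta|\le12\pi\sigma\omega(\delta)/\delta$ and
$\omega(\delta)^2\le\delta T_m$, so
\[
\frac12\|\dot w\|^2\le\frac{\delta^2}{H_m}+72\pi^2\sigma^2H_m\omega(\delta)^2
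\le\delta+\sigma\delta H_mT_m .
\]
Consequently
\[
f_{S'}(\eta_m)-f_{S'}(\gamma)\le\delta(1-\sigma H_mT_m)\le-m\delta,\qquad
\|\eta_m-\gamma\|_\infty\le2\delta .
\]
Letting $m\to\infty$, we see that \eqref{sub} fails for every $\xi\in L^2$.
\end{proof}

Definition \ref{weak} involves $S$ only through its tangent cones along $\gamma$. So
Corollary \ref{crit} and Theorem \ref{sharp} combine as follows.

\begin{corollary}
For a modulus $\omega$, the following are equivalent:
\begin{itemize}
\item[(i)] $\int_0^1\omega(r)^2r^{-2}dr<\infty$;
\item[(ii)] on every closed $\omega$-regular subset of a Riemannian manifold, the
viscosity critical points of the energy are exactly the weak geodesics;
\item[(iii)] whenever two closed $\omega$-regular subsets of a Riemannian manifold have
the same tangent and proximal normal cones along a common $H^1$ curve, this curve is
critical for both of them or for neither.
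\end{itemize}
\end{corollary}

Finally, $o(\sqrt r)$ cannot be replaced by $O(\sqrt r)$ in Theorem \ref{W22}.

\begin{proposition}
There are a compact $\sqrt r$-regular set $S\subset\RR^6$ and a circular arc $\gamma$
which minimizes $f_S$, although $\ddot\gamma(t)\notin N_S(\gamma(t))$ for every $t$.
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty(\frac12,2)$ be real and equal to $1$ on $[\frac23,\frac43]$. On
$D=I\times[0,\frac12]$ define $\Phi=((1-y)e^{it},z_0,z_1)\in\mathbb C^3$, where
\[
z_j(t,y)=2\sum_{k\ge0,\ k\equiv j\ (\mathrm{mod}\,2)}2^{-3k/2}\chi(2^ky)\,e^{i2^kt}.
\]
The $k$-th term has first derivatives $O(2^{-k/2})$ and second derivatives
$O(2^{k/2})$, so $\Phi\in C^{1,1/2}$. Its first component is bi-Lipschitz. By Lemma
\ref{image}, $S=\Phi(D)$ is $\sqrt r$-regular.

The terms of each $z_j$ have disjoint supports, so
$\li\partial_t\Phi,\partial_y\Phi\ri=0$. For $y>0$ there is $k\ge0$ with
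$2^ky\in[\frac23,\frac43]$, whence $|\partial_t\Phi|^2\ge(1-y)^2+3y\ge1$. Thus every
$H^1$ curve $\eta=\Phi(\theta,y)$ satisfies $|\dot\eta|\ge|\dot\theta|$, and
$\gamma(t)=\Phi(t,0)=(e^{it},0,0)$ minimizes $f_S$. But
$\ddot\gamma(t)=\partial_y\Phi(t,0)$ is a nonzero element of $T^B_S(\gamma(t))$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{ABB} S. B. Alexander, I. D. Berg and R. L. Bishop, \emph{The Riemannian
obstacle problem}, Illinois J. Math. 31 (1987), 167--184.

\bibitem{ADT} D. Aussel, A. Daniilidis and L. Thibault, \emph{Subsmooth sets:
functional characterizations and related concepts}, Trans. Amer. Math. Soc. 357 (2005),
1275--1301.

\bibitem{Canino} A. Canino, \emph{On $p$-convex sets and geodesics}, J. Differential
Equations 75 (1988), 118--157.

\bibitem{DDV} G. Dal Maso, A. Defranceschi and E. Vitali, \emph{A characterization of
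$C^1$-convex sets in Sobolev spaces}, Manuscripta Math. 75 (1992), 247--272.

\bibitem{DM} M. Degiovanni and L. Morbini, \emph{Closed geodesics with Lipschitz
obstacle}, J. Math. Anal. Appl. 233 (1999), 767--789.

\bibitem{DI} C. De Lellis and D. Inauen, \emph{$C^{1,\alpha}$ isometric embeddings of
polar caps}, Adv. Math. 363 (2020), 106996; arXiv:1809.04161.

\bibitem{Federer} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. 93
(1959), 418--491.

\bibitem{FPR} J. Ferrera, M. R. Pouryayevali and H. Radmanesh, \emph{Weak geodesics on
prox-regular subsets of Riemannian manifolds}, ESAIM Control Optim. Calc. Var. 31
(2025), Paper No. 49. Theorem numbers refer to the arXiv version.

\bibitem{HP} S. Hosseini and M. R. Pouryayevali, \emph{On the metric projection onto
prox-regular subsets of Riemannian manifolds}, Proc. Amer. Math. Soc. 141 (2013),
233--244.

\bibitem{ILI} G. M. Ivanov, M. S. Lopushanski and G. E. Ivanov, \emph{Shortest curves in
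proximally smooth sets: existence and uniqueness}, Set-Valued Var. Anal. 32 (2024),
Paper No. 32.

\bibitem{JTZ} A. Jourani, L. Thibault and D. Zagrodny,
\emph{$C^{1,\omega(\cdot)}$-regularity and Lipschitz-like properties of
subdifferential}, Proc. Lond. Math. Soc. 105 (2012), 189--223.

\bibitem{LM} S. Lancelotti and M. Marzocchi, \emph{Lagrangian systems with Lipschitz
obstacle on manifolds}, Topol. Methods Nonlinear Anal. 27 (2006), 229--253.

\bibitem{LW} A. Lieutier and M. Wintraecken, \emph{Geodesics of length less than $\pi R$
in a set of reach $R$ are unique and continuous with respect to the endpoints}, SoCG
2026, LIPIcs 367, Paper No. 75.

\bibitem{Lytchak} A. Lytchak, \emph{Almost convex subsets}, Geom. Dedicata 115 (2005),
201--218.

\bibitem{LY} A. Lytchak and A. Yaman, \emph{On H\"older continuous Riemannian and
Finsler metrics}, Trans. Amer. Math. Soc. 358 (2006), 2917--2926.

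\bibitem{MS} A. Marino and D. Scolozzi, \emph{Geodetiche con ostacolo}, Boll. Un. Mat.
Ital. B 2 (1983), 1--31.

\bibitem{Nash54} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954),
383--396.

\bibitem{Nash} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of
Math. 63 (1956), 20--63.

\end{thebibliography}
\end{document}
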